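\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\title{A Counterexample to the Eisenbud--Reeves--Totaro Conjecture on Degrees in Free Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisenbud, Reeves, and Totaro conjectured that the minimal free resolution of a finitely generated graded module over a standard graded algebra can be written with matrices whose entries have bounded degree. We show that this is false over every field. For a cyclic module over a one-dimensional Cohen--Macaulay ring in four variables, every matrix of the $i$th differential has an entry of degree at least $i-1$. This is the largest possible order of growth. The conjecture also fails for maximal Cohen--Macaulay modules over normal Gorenstein domains. In contrast, we prove it for the residue field of every standard graded algebra, with an explicit bound.
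\end{abstract}
\maketitle

\section{Introduction}

In 1994, Eisenbud, Reeves, and Totaro \cite{ERT94} studied how the degrees in an infinite free resolution grow. The following conjecture of theirs is recorded by Huneke and Raicu \cite{HR15}, alongside Stillman's Question, in their lectures on uniformity.

\begin{conj}[Eisenbud, Reeves, and Totaro]\label{conj}
Let $R$ be a standard graded algebra over a field and $M$ a finitely generated graded $R$-module. Then the free modules in the minimal graded free resolution of $M$ have bases for which the entries of all the differentials have bounded degree.
\end{conj}

\noindent As usual for graded resolutions, bases are taken to be homogeneous. The conjecture allows the degrees of the syzygies to spread out. It predicts that each syzygy can nevertheless be written using only earlier syzygies of nearby degree.

Let $(F,\partial)$ be the minimal resolution of $M$. We write $w_i^R(M)$ for the least $D\ge0$ such that, in some homogeneous bases of $F_i$ and $F_{i-1}$, every nonzero entry of $\partial_i$ has degree at most $D$. Conjecture~\ref{conj} implies that $w_i^R(M)$ is bounded as $i$ varies. Table~\ref{table} lists some standard bounds. In addition, \cite{ERT94} treats multigraded modules over rings defined by monomials. We know of no earlier proof of or counterexample to the general statement.

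\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Ring & Bound on $w_i^R(M)$ & Reason & Reference\\
\hline
Artinian & $O(1)$ & $R_j=0$ for $j\gg0$ & --\\
\hline
hypersurface & $O(1)$ & eventual periodicity & \cite{Ei80}\\
\hline
Koszul & $O(1)$ & finite regularity & \cite{AE92}\\
\hline
arbitrary & $O(i)$ & finite rate & \cite{Ba86,ABH95}\\
\hline
\end{tabular}
\end{center}
\caption{Upper bounds for the degrees of entries, with $R$ and $M$ fixed}\label{table}
\end{table}

We show that the last line of the table cannot be improved. By Theorem~\ref{main1}, if $\kk$ is any field and
\[
R=\kk[s,a,x,y]/(a^2,\,x^4,\,x^2y^2,\,y^4),\qquad M=R/(x^2-sa,\;ay^2),
\]
then
\[
i-1\le w_i^R(M)\le i+3\qquad\text{for all } i\ge2.
\]
Theorem~\ref{main2} gives linear growth for a maximal Cohen--Macaulay module over a normal Gorenstein domain. Theorem~\ref{main3} proves Conjecture~\ref{conj} for $M=\kk$ over every standard graded algebra.

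The approach has some resemblance to the work of Greif, Mantero, and McCullough \cite{GMM26} on the projective dimension of ideals of quadrics. In the proof of \cite[Theorem 3.3]{GMM26}, the quadrics lie in a linear prime. One of them is solved for a variable after a coefficient is inverted, and short exact sequences reduce the problem to simpler quotients. That paper also computes resolutions inside a subalgebra generated by a regular sequence, following Ananyan and Hochster \cite{AH12}.

Loosely analogous steps appear here for an infinite resolution. The quadric $x^2-sa$ lies in the linear prime $(a,x,y)$, and the equations come from the subalgebra $\kk[s,a,x^2,y^2]$. A short exact sequence turns the quadric into a linear relation $\alpha+s\beta$ in an Ext algebra. Solving this relation for $\alpha$ contributes one more factor of $s$ in each homological degree. The result is $s$-torsion of unbounded order, whose degrees are incompatible with bounded entries.

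Two earlier phenomena are close in spirit. Anick \cite{An86} and Avramov \cite{Av86} found torsion of all orders in loop space homology, and Gasharov and Peeva \cite{GP90} found resolutions whose matrices contain increasing powers of a scalar. Here the variable $s$ takes the place of the integer or the scalar.

Section~\ref{SecBack} states the results we quote. Lower bounds are developed in Section~\ref{SecLower} and an upper bound in Section~\ref{SecUpper}. They are combined in Section~\ref{SecMain}.

\section{Background}\label{SecBack}

The field $\kk$ is arbitrary. A \emph{graded algebra} is a finitely generated commutative $\mathbb N$-graded $\kk$-algebra $A$ with $A_0=\kk$. It is \emph{standard} if it is generated in degree $1$. We multiply in $\Ext_A(\kk,\kk)$ by Yoneda composition. A bihomogeneous class $\nu$ has a cohomological degree $|\nu|$ and an internal degree $\deg\nu$. The class in $\Ext^1$ dual to a generator of degree $d$ has internal degree $-d$.

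It is convenient to work with variables of degree $2$ and to replace them by quadrics at the end. This is justified by the standard flatness statement behind \cite[Lemma 3.3]{AH12} and \cite[Proposition 2.6]{GMM26}.

\begin{prop}\label{flat}
Let $g_1,\ldots,g_r$ be a regular sequence of forms of positive degree in a polynomial ring $S$, and let $Q$ be a graded quotient of the polynomial ring $\kk[g_1,\ldots,g_r]$. Then $R=S\otimes_{\kk[g_1,\ldots,g_r]}Q$ is free over $Q$. In particular, $-\otimes_QR$ preserves minimal graded free resolutions.
\end{prop}

The Ext algebras we need are quadratic duals.

\begin{thm}[{Priddy \cite{Pr70}; see \cite[Chapters 2 and 4]{PP05}}]\label{dual}
Suppose that the defining ideal of $A=\kk[x_1,\ldots,x_n]/J$ has a Gr\"obner basis of forms quadratic in the $x_j$. Then $\Ext_A(\kk,\kk)$ is generated by the classes dual to the $x_j$. Its defining relations are the quadratic tensors orthogonal to the commutators and to the quadrics in $J$.
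\end{thm}

\noindent In our cases the relations are invariant under reversal of words, so the convention for the order of the product plays no role.

The next statement describes the effect of an Artinian reduction.

\begin{thm}\label{large}
Let $A'=A/(\ell_1,\ldots,\ell_m)$, where $\ell_1,\ldots,\ell_m$ is a homogeneous regular sequence that is part of a minimal generating set of $A_+$. Then $\Ext_A(\kk,\kk)$ is a free right $\Ext_{A'}(\kk,\kk)$-module of rank $2^m$, with a bihomogeneous basis containing $1$.
\end{thm}

\noindent Indeed, $A\to A'$ is a large homomorphism \cite[Theorems 1.1 and 2.2]{Le80}. Thus the induced map of Ext algebras is injective, and the two Poincar\'e series differ by the factor $(1+t)^m$. This map is a morphism of connected Hopf algebras \cite{GL69}, so freeness follows from \cite[Theorem 4.4]{MM65}.

For the upper bound we use the structure of Tate's resolution.

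\begin{thm}[{Gulliksen, Schoeller; see \cite[Theorem 6.3.5]{Av98}}]\label{tate}
Let $R$ be standard graded and let $K$ be the Koszul complex on a basis of $R_1$. The acyclic closure of $\kk$, obtained from $K$ by adjoining exterior and divided power variables, is the minimal graded free resolution of $\kk$ over $R$.
\end{thm}

\section{Lower Bounds Based on Torsion Along a Linear Prime}\label{SecLower}

Put $T=\kk[s]$ with $\deg s=1$. Torsion of large order does not by itself force entries of large degree. The first lemma shows that it does when the degrees of the torsion generators are controlled.

\begin{lem}\label{gap}
Let $\varphi\colon X\to Y$ be a degree-preserving map of finitely generated graded free $T$-modules with $\varphi(X)\subseteq sY$, and let $N$ be the torsion submodule of $\coker\varphi$. Suppose that $N$ is generated in degrees at most $d$ and that $N_{d+e}\ne0$ for some $e\ge0$. Then the matrix of $\varphi$ in any homogeneous bases has a nonzero entry of degree at least $e+1$.
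\end{lem}

\begin{proof}
Let $L=\varphi(X)$, and let $\widetilde L$ be the preimage of $N$ in $Y$. These are graded free modules of the same rank $\rho$, and $N=\widetilde L/L$. From $L\subseteq sY$ we get $L\subseteq s\widetilde L$. Hence $\widetilde L/s\widetilde L=N/sN$, and $\widetilde L$ is generated in degrees at most $d$. Therefore $\widetilde L$ lies in the submodule generated by the basis elements of $Y$ of degree at most $d$.

Assume that all nonzero entries have degree at most $e$. If $g$ is a basis element of $X$ with $\varphi(g)\neq0$, then $\varphi(g)$ involves a basis element of $Y$ of degree at most $d$. So $\deg g\le d+e$. Now $L$ and $\widetilde L$ are both free of rank $\rho$ and generated in degrees at most $d+e$. Their components of degree $d+e$ therefore both have dimension $\rho$. This gives $N_{d+e}=0$, a contradiction.
\end{proof}

All of our examples come from one module. Let
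\[
B=\kk[a,b,z]/(a^2,\,b^2,\,bz,\,z^2),\qquad \deg a=1,\quad \deg b=\deg z=2,
\]
and let
\[
M_0=B[s]/(b-sa,\;az).
\]
The ring $B[s]$ has $T$-basis $1,a,b,z,ab,az$. The ideal $(b-sa,az)$ is spanned over $T$ by $b-sa$, $ab$, and $az$. Hence $M_0$ has $T$-basis $1,a,z$. With $\p=(a,b,z)$ and $T=B[s]/\p$, we obtain an exact sequence of $B[s]$-modules
\begin{equation}\label{ses}
0\longrightarrow T(-1)\oplus T(-2)\longrightarrow M_0\longrightarrow T\longrightarrow0,
\end{equation}
whose first term is $\p M_0=Ta\oplus Tz$.

By Theorem~\ref{dual},
\[
U:=\Ext_B(\kk,\kk)=\kk\langle\alpha,\beta,\zeta\rangle/(\alpha\beta+\beta\alpha,\ \alpha\zeta+\zeta\alpha),
\]
where $\alpha,\beta,\zeta$ are dual to $a,b,z$. Their internal degrees are $-1,-2,-2$. Flat base change gives $\Ext_{B[s]}(T,T)=U[s]$.

The class of \eqref{ses} is represented by the map $\p\to\p M_0$ given by
\[
a\mapsto a,\qquad b\mapsto sa,\qquad z\mapsto z.
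\]
Up to a common sign, its two components in $U[s]$ are therefore $\alpha+s\beta$ and $\zeta$. We now compute the quotient by the left ideal they generate.

\begin{lem}\label{torsion}
Let $E=U[s]/\bigl(U[s](\alpha+s\beta)+U[s]\zeta\bigr)$. As a $T$-module, its part of cohomological degree $i$ is
\[
E^i=T\beta^i\ \oplus\ \bigoplus_{l=0}^{i-1}\ \bigoplus_{v}\ \bigl(T/(s^l)\bigr)\,v\zeta\beta^l,
\]
where $v$ runs over the words of length $i-1-l$ in $\beta$ and $\zeta$. All the displayed generators have internal degree $-2i$.
\end{lem}

\begin{proof}
Let $V=T\langle\beta,\zeta\rangle$ be the free algebra. Then $U[s]=\bigoplus_{j\ge0}V\alpha^j$, and $\alpha$ commutes with each word up to sign. The element $\alpha+s\beta$ is monic of degree one in $\alpha$, so division with remainder gives
\[
U[s]=V\oplus U[s](\alpha+s\beta).
\]
Let $\pi\colon U[s]\to V$ be the resulting left $V$-linear projection.

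Modulo the left ideal $U[s](\alpha+s\beta)$, we have
\[
\alpha\beta^l=\pm\beta^l\alpha\equiv\mp s\beta^{l+1}.
\]
Induction gives $\pi(\alpha^l)=\pm s^l\beta^l$. Since $U[s]\zeta=\sum_lV\alpha^l\zeta=\sum_lV\zeta\alpha^l$, it follows that
\[
E\cong V\Big/\sum_{l\ge0}V\,s^l\zeta\beta^l .
\]
A word in $\beta,\zeta$ is either a power of $\beta$ or has a unique expression $v\zeta\beta^l$. The denominator is the $T$-span of the elements $s^lv\zeta\beta^l$, which proves the formula.
\end{proof}

The first powers of $s$ can be seen by hand. Let $e_1,e_2$ be basis elements mapping to $b-sa$ and $az$. Then
\[
\sigma_1=(b+sa)e_1,\qquad \sigma_2=ze_1+se_2,\qquad \sigma_3=ae_2
\]
are syzygies, and they satisfy $z\sigma_1-sa\sigma_2+s^2\sigma_3=0$.

We also want to regard $M_0$ as a module over larger rings. Call a graded surjection $A\to B$ \emph{$c$-admissible} if $\Ext_A(\kk,\kk)$ is a free right $U$-module with a bihomogeneous basis $\mathcal B$ such that $1\in\mathcal B$ and
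\[
\deg\nu+2|\nu|\le c\qquad\text{for all }\nu\in\mathcal B.
\]
The identity map of $B$ is $0$-admissible.

\begin{lem}\label{criterion}
Let $A\to B$ be $c$-admissible and put $Q=A[s]$. Let $Q\to R$ be a flat graded map to a standard graded algebra, and suppose that the projection $Q\to T$ extends to a graded algebra map $R\to T$. Then
\[
w_i^R(M_0\otimes_QR)\ge i-1-c\qquad\text{for all } i\ge c+2.
\]
\end{lem}

\begin{proof}
View \eqref{ses} as a sequence of $Q$-modules, and put $W=\Ext_Q(T,T)=\Ext_A(\kk,\kk)[s]$. By naturality, the components of its class are the images of $\alpha+s\beta$ and $\zeta$ in $W$. The connecting map in the long exact sequence for $\Ext_Q(-,T)$ is composition with this class. Its cokernel is therefore
\[
E'=W/\bigl(W(\alpha+s\beta)+W\zeta\bigr)=\bigoplus_{\nu\in\mathcal B}\nu E,
\]
where the second equality uses freeness over $U$. We get exact sequences
\[
0\longrightarrow (E')^i\longrightarrow\Ext^i_Q(M_0,T)\longrightarrow\Ext^i_Q\bigl(T(-1)\oplus T(-2),T\bigr).
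\]
The last module is free over $T$. Thus the torsion submodule $N$ of $\Ext^i_Q(M_0,T)$ equals the torsion submodule of $\bigoplus_\nu\nu E^{i-|\nu|}$.

By Lemma~\ref{torsion}, the generators of $N$ coming from $\nu$ have degree
\[
\deg\nu-2(i-|\nu|)\le c-2i.
\]
The summand with $\nu=1$ contains the nonzero torsion element $s^{i-2}\zeta\beta^{i-1}$. Its degree is
\[
-i-2=(c-2i)+(i-2-c).
\]

Let $F$ be the minimal $Q$-free resolution of $M_0$. Then $F\otimes_QR$ is the minimal resolution of $M_0\otimes_QR$, and $\Hom_R(F\otimes_QR,T)=\Hom_Q(F,T)$. Choose any homogeneous bases of $F_i\otimes_QR$ and $F_{i-1}\otimes_QR$. In the dual bases, the matrix of
\[
\varphi\colon\Hom_Q(F_{i-1},T)\longrightarrow\Hom_Q(F_i,T)
\]
is obtained by transposing the matrix of $\partial_i\otimes_QR$ and applying $R\to T$ to its entries. By minimality, those entries lie in $(s)$.

The quotient of $\coker\varphi$ by $\Ext_Q^i(M_0,T)$ embeds in the free module $\Hom_Q(F_{i+1},T)$. So the torsion submodule of $\coker\varphi$ is $N$. Lemma~\ref{gap}, with $d=c-2i$ and $e=i-2-c$, gives a nonzero entry of degree at least $i-1-c$. It is the image of a nonzero entry of $\partial_i\otimes_QR$ of the same degree.
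\end{proof}

To obtain a Gorenstein domain, we need a second admissible algebra. Let $P$ be the quotient of $\kk[p_{ij}:1\le i<j\le5]$ by the $4\times4$ Pfaffians of the generic alternating matrix. This is the Pl\"ucker coordinate ring of the Grassmannian $G(2,5)$. Over every field it is a normal Gorenstein domain of dimension $7$; see \cite[Section 7.3]{BH93}.

\begin{lem}\label{gorenstein}
Give the $p_{ij}$ degree $2$ and give $a,u,v$ degree $1$. Then
\[
A=\kk[a,u,v]/(a^2-uv)\otimes_\kk P
\]
has a $c$-admissible surjection onto $B$ for some $c$.
\end{lem}

\begin{proof}
Set $u=v=0$ and specialize the generic alternating matrix to the Buchsbaum--Eisenbud matrix \cite{BE77}
\[
\begin{pmatrix}
0&b&0&0&z\\
-b&0&h&z&0\\
0&-h&0&b&0\\
0&-z&-b&0&h\\
-z&0&0&-h&0
\end{pmatrix}.
\]
Computing the five Pfaffians, we obtain the quotient
\[
A'=\kk[a,b,z,h]/(a^2,\ b^2,\ h^2,\ bz,\ hz,\ z^2+bh).
\]
The kernel of $A\to A'$ is generated by nine independent linear combinations of the variables, each homogeneous. They form a regular sequence, since $A$ is Cohen--Macaulay of dimension $9$ and $A'$ is Artinian. Moreover, $A'/(h)=B$.

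The algebra $A'$ has length $10$. So does the quotient by $(a^2,b^2,h^2,bz,hz,z^2)$. Hence the displayed equations are a Gr\"obner basis for any order with $z^2>bh$. Let $\eta$ be dual to $h$. By Theorem~\ref{dual}, $\Ext_{A'}(\kk,\kk)$ is obtained from
\[
C=\kk\langle\beta,\zeta,\eta\rangle/(\beta\eta+\eta\beta-\zeta^2)
\]
by adjoining a variable $\alpha$ that anticommutes with $\beta,\zeta,\eta$.

In the degree-lexicographic order with $\beta>\zeta>\eta$, the relation of $C$ has leading word $\beta\eta$. This word does not overlap itself, so the words avoiding $\beta\eta$ form a basis of $C$. Let $\mathcal B_1$ consist of those basis words that are empty or end in $\eta$. Concatenating an element of $\mathcal B_1$ with an arbitrary word in $\beta,\zeta$ gives a basis word, and every basis word arises exactly once in this way. Hence $\mathcal B_1$ is a basis of $\Ext_{A'}(\kk,\kk)$ as a right $U$-module. Every $\nu_1\in\mathcal B_1$ satisfies $\deg\nu_1+2|\nu_1|=0$.

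Theorem~\ref{large} provides a finite bihomogeneous basis $\mathcal B_2$, containing $1$, of $\Ext_A(\kk,\kk)$ over $\Ext_{A'}(\kk,\kk)$. The products $\nu_2\nu_1$ with $\nu_j\in\mathcal B_j$ form a basis over $U$. We may therefore take $c=\max\{\deg\nu_2+2|\nu_2|:\nu_2\in\mathcal B_2\}$.
\end{proof}

\section{An Upper Bound Based on the Koszul Complex}\label{SecUpper}

In this section $R$ is standard graded, $n=\dim_\kk R_1$, and $K$ is the Koszul complex on a basis of $R_1$. Write $K^{(e)}$ for the subcomplex of internal degree $e$. Since $H(K)$ has finite length, we may fix $t\ge1$ such that $K^{(e)}$ is exact for all $e>t$.

The following argument is a form of the gauge fixing used for Maurer--Cartan equations in deformation theory. It terminates because $K$ has homological degrees at most $n$.

\begin{lem}\label{gauge}
Let $X$ be a differential graded $K$-module with an internal grading. Suppose that $X=K\otimes_\kk V$ as a bigraded $K$-module, where $V$ has nonnegative homological and internal degrees and is finite-dimensional in each homological degree. Suppose also that $\partial(V)\subseteq\bigoplus_{e\ge1}K^{(e)}\otimes V$. Then $X$ has a homogeneous $R$-basis in which all entries of $\partial$ have degree at most $(n+1)t$.
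\end{lem}

\begin{proof}
Write
\[
\partial=\partial_K\otimes1+\sum_{e\ge1}\delta_e,
\]
where $\delta_e$ is $K$-linear in the graded sense and $\delta_e(V)\subseteq K^{(e)}\otimes V$. For $e>t$, choose a homologically graded complement $C^{(e)}$ to the cycles $Z^{(e)}$ in $K^{(e)}$. By exactness, $\partial_K\colon C^{(e)}\to Z^{(e)}$ is bijective.

We first arrange that
\begin{equation}\label{normal}
\delta_e(V)\subseteq C^{(e)}\otimes V\qquad\text{for all } e>t.
\end{equation}
Fix $e>t$. The component of $\delta_e|_V$ in $Z^{(e)}\otimes V$ equals $(\partial_K\otimes1)\gamma$ for a map $\gamma\colon V\to C^{(e)}\otimes V$ preserving both degrees. Extend $\gamma$ $K$-linearly. Then $g_e=1+\gamma$ is an automorphism of the bigraded $K$-module $X$. On $V$ we have
\[
g_e\partial g_e^{-1}\equiv\partial-(\partial_K\otimes1)\gamma\pmod{\textstyle\bigoplus_{f>e}K^{(f)}\otimes V}.
\]
Thus conjugation by $g_e$ achieves \eqref{normal} for this $e$ and does not change $\delta_f$ for $f<e$.

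Perform these conjugations for $e=t+1,t+2,\ldots$ in turn. Let $V^{(\le j)}$ be the part of $V$ of internal degree at most $j$. Every $g_e$ preserves $K\otimes V^{(\le j)}$, and $g_e$ is the identity on it when $e>j$. The infinite composition is therefore a well-defined automorphism, and we may assume \eqref{normal}.

We claim that the coefficients of $\delta_e(V)$ in $K$ have homological degree at least $\lceil e/t\rceil-1$. There is nothing to prove for $e\le t$. For $e>t$, the equation $\partial^2=0$ gives, on $V$,
\[
(\partial_K\otimes1)\delta_e=-\sum_{f=1}^{e-1}\delta_f\delta_{e-f}.
\]
By induction, the coefficients on the right have homological degree at least
\[
\lceil f/t\rceil+\lceil(e-f)/t\rceil-2\ \ge\ \lceil e/t\rceil-2.
\]
The map $\partial_K$ is injective on $C^{(e)}$ and lowers homological degree by one. So the claim follows from \eqref{normal}.

Since $K_j=0$ for $j>n$, we conclude that $\delta_e=0$ for $e>(n+1)t$. Take the $R$-basis of $X$ obtained by tensoring the exterior monomials of $K$ with a bihomogeneous basis of $V$. The entries coming from $\partial_K$ have degree $1$, and those coming from $\delta_e$ have degree at most $e$.
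\end{proof}

\section{The Main Results}\label{SecMain}

We begin with the example from the introduction.

\begin{thm}\label{main1}
Let $\kk$ be any field, and let
\[
R=\kk[s,a,x,y]/(a^2,\,x^4,\,x^2y^2,\,y^4),\qquad M=R/(x^2-sa,\;ay^2),
\]
with all variables of degree $1$. Then $R$ and $M$ are Cohen--Macaulay of dimension $1$, and
\[
i-1\le w_i^R(M)\le i+3\qquad\text{for all } i\ge2.
\]
In particular, Conjecture~\ref{conj} is false.
\end{thm}

\begin{proof}
Put $Q=B[s]$ and substitute $b=x^2$, $z=y^2$. By Proposition~\ref{flat}, $R$ is free over $Q$, and $M=M_0\otimes_QR$. Both $R$ and $M$ are finitely generated free $T$-modules, so they are Cohen--Macaulay of dimension $1$. Sending $a,x,y$ to zero extends the projection $Q\to T$. The lower bound is now Lemma~\ref{criterion} with $c=0$.

The description of $U$ shows that $\Tor_i^Q(T,\kk)$ lies in degrees between $i$ and $2i$. By \eqref{ses}, the $i$th free module in the minimal resolution of $M_0$ is generated in degrees between $i$ and $2i+2$. The same then holds for $M$. Thus the entries of $\partial_i$ have degree at most $(2i+2)-(i-1)=i+3$.
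\end{proof}

The nilpotents in this ring are not responsible for the failure.

\begin{thm}\label{main2}
Over any field there are a standard graded normal Gorenstein domain $R$, a graded maximal Cohen--Macaulay $R$-module $N$, and a constant $c$ such that $w_i^R(N)\ge i-c$ for all $i\gg0$.
\end{thm}

\begin{proof}
Let $A$ be the algebra of Lemma~\ref{gorenstein}, and put $Q=A[s]$. The factors $\kk[s]$, $\kk[a,u,v]/(a^2-uv)$, and $P$ are geometrically normal and Gorenstein. Hence $Q$ is normal and Gorenstein.

Introduce thirty variables $x_{ij},y_{ij},z_{ij}$ of degree $1$, and let $R$ be obtained from $Q$ by the substitution
\[
p_{ij}=x_{ij}y_{ij}-z_{ij}^2\qquad(1\le i<j\le5).
\]
These ten quadrics involve disjoint sets of variables. So $R$ is standard graded and is free over $Q$ by Proposition~\ref{flat}.

Every geometric fiber of $Q\to R$ is a product of surfaces $xy-z^2=\lambda$. In every characteristic, such a surface is a hypersurface with finitely many singular points, hence normal and Gorenstein. By \cite[Theorems 23.4 and 23.9]{Ma86}, $R$ is normal and Gorenstein. It is a domain because $R_0=\kk$.

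Sending every variable except $s$ to zero extends $Q\to T$. Lemmas~\ref{criterion} and~\ref{gorenstein} give a constant $c$ with $w_i^R(M_0\otimes_QR)\ge i-c$ for $i\gg0$. Let $d=\dim R$, and let $N$ be the $d$th syzygy of $M_0\otimes_QR$. Then $N$ is maximal Cohen--Macaulay, and $w_i^R(N)=w_{i+d}^R(M_0\otimes_QR)\ge i-c$ for $i\gg0$.
\end{proof}

The residue field, on the other hand, is never a counterexample.

\begin{thm}\label{main3}
Let $R=S/I$ be standard graded, where $S=\kk[x_1,\ldots,x_n]$ and $I$ contains no linear forms. Choose $t\ge1$ such that $\Tor_i^S(R,\kk)_j=0$ for all $i$ and all $j>t$. Then the minimal graded $R$-free resolution of $\kk$ has homogeneous bases in which all entries of all differentials have degree at most $(n+1)t$.
\end{thm}

\begin{proof}
Since $H(K)=\Tor^S(R,\kk)$, the integer $t$ is as in Section~\ref{SecUpper}. By Theorem~\ref{tate}, the minimal resolution is a differential graded $K$-module $K\otimes V$, where $V$ is spanned by the monomials in the adjoined variables. By minimality, $\partial(V)$ has no component in $K^{(0)}\otimes V=\kk\otimes V$. Now apply Lemma~\ref{gauge}.
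\end{proof}

Dimension one is the smallest possible in Theorem~\ref{main1}, because Conjecture~\ref{conj} is immediate for Artinian rings. Our lower bounds detect torsion of unbounded order in $\Ext_R(M,T)$, which cannot occur when $M$ has finite length. The proof of Theorem~\ref{main3} uses the $K$-module structure on the minimal resolution of $\kk$, which need not exist for other modules. We therefore leave open whether Conjecture~\ref{conj} holds for all modules of finite length.

\end{document}
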